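\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cexp}{c\text{-}\exp}

\begin{document}
\title[Lie solutions of mass transport equations]{A short proof of the McLean theorem for Lie solutions of mass transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warren showed that the Lie solutions of a mass transport equation near a given one form a manifold whose dimension is the first Betti number. We give a short proof, the same in every dimension, in which the cohomology class of the defining $1$-form serves as a chart. Besides the implicit function theorem, it needs only the solvability of one scalar Poisson equation with smooth coefficients. It uses neither the Hodge decomposition nor any regularity theory for nonlinear equations.
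\end{abstract}

\maketitle

\section{Introduction}

In \cite{W}, Warren proved that maps which look locally like optimal transport maps come in smooth families, of a dimension fixed by the topology. Delano\"{e} \cite{D} had introduced these maps, for the Riemannian distance squared, under the name of Lie solutions. Their graphs are special Lagrangian in the pseudo-Riemannian geometry of \cite{KM, KMW}. Warren's result is thus a counterpart of McLean's theorem \cite{McL} that a compact special Lagrangian submanifold $L$ of a Calabi-Yau manifold moves in a smooth moduli space of dimension $b_1(L)$. The purpose of this note is to give it a short proof.

We recall the problem. Let $\rho$ and $\bar\rho$ be densities on $M$ and $\bar M$, and let $c$ be a cost function on $M\times\bar M$. Under standard assumptions, the cheapest map carrying $\rho$ to $\bar\rho$ is the cost exponential of an exact $1$-form \cite{B, McC}. A \emph{Lie solution} is a map $T:M\to\bar M$ for which the form is only required to be closed:
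\begin{equation}\label{lie}
T^*\bar\rho=\rho,\qquad T(x)=\cexp_x\eta(x),\qquad d\eta=0.
\end{equation}
It is \emph{space-like} if the symmetric tensor $w_{ij}=-c_{i\bar s}T^{\bar s}_j$ is positive definite, which is the infinitesimal form of optimality. We prove the following form of \cite[Theorem 1.2]{W}.

\begin{theorem}\label{main}
Let $M,\bar M$ be compact manifolds with nowhere vanishing smooth densities $\rho,\bar\rho$. Let $c$ be a continuous cost which is smooth and satisfies the twist conditions (A1) and (A2) off a cut locus $\mathcal C$. Let the smooth diffeomorphism $T=\cexp\eta$ be a space-like Lie solution avoiding $\mathcal C$. Then the Lie solutions near $T$ are smooth, and they form a smooth manifold of dimension $b_1(M)$.

More precisely, fix $0<\alpha<1$. There are an open ball $B\subset H^1(M;\R)$ about $[\eta]$ and closed forms $\xi_a$ of class $a$, for $a\in B$, such that the diffeomorphisms $T_a=\cexp\xi_a$ are exactly the Lie solutions in a $C^{1,\alpha}$ neighborhood of $T$. The map $(a,x)\mapsto T_a(x)$ is $C^\infty$ on $B\times M$.
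\end{theorem}

Remark: The space-like condition is not an extra restriction compared with \cite{W}. It is implicit there, since a positive multiple of $w$ is used as a Riemannian metric. We state it because the theorem is false without it, as section 4 shows.

The proof in \cite{W}, the only one we know of, treats the two conditions in (\ref{lie}) as a nonlinear system. Two coordinate computations identify its linearization with $(d,d^*)$ for a conformal multiple of $w$, and the Hodge decomposition is then applied. The conformal factor has exponent $1/(n-2)$, so surfaces need a second argument, on $M\times S^1$.

Three observations replace all of this. First, the condition $d\eta=0$ is linear, so we work among closed forms and have only one scalar equation to solve. Second, after composing with $T^{-1}$, this equation asks that a diffeomorphism of $M$ preserve $\rho$, so its linearization is visibly a divergence. Third, the problem is natural under diffeomorphisms of $M$. Smooth dependence on parameters, which the implicit function theorem supplies, therefore already implies smoothness in $x$. The Monge-Amp\`ere equation is never needed.

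Each observation has a precedent. The reduction to closed forms and a scalar Laplacian is part of Joyce's framework for special Lagrangian deformations \cite{J} (see also \cite{P}), where it rests on Lagrangian neighborhood and regularity theorems. The analogy with Joyce's almost Calabi-Yau setting is developed in \cite{BWW}. Linearizing by a Lie derivative goes back to \cite{McL}. For exact forms and the distance squared, the weighted Laplacian below is obtained by a coordinate calculation in \cite[Section 4]{W2}. The third observation is the ``parameter trick'' of Angenent \cite{A} and of Escher, Pr\"uss and Simonett \cite{EPS} for parabolic equations. Our contribution is to combine these into a proof of Theorem \ref{main}.

Section 2 fixes notation and computes the linearization. Section 3 proves the theorem.

\section{Preliminaries}

Our manifolds have dimension $n\ge1$ and no boundary, and need not be orientable. We take the densities positive, and write $S^*\bar\rho=\bar\rho(S)\,|\det DS|$ in coordinates. (For volume forms the absolute value is dropped, which changes nothing for maps $C^1$ close to $T$.) We may assume that $M$ is connected, because maps near $T$ pair the components as $T$ does, and $b_1$ is additive.

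Indices $i,j$ refer to $M$ and $\bar s$ to $\bar M$. Subscripts on $c$ and $T$ denote derivatives, and $Dc=c_i\,dx^i$. The cut locus $\mathcal C\subset M\times\bar M$ is closed, and on its complement $N$ the twist conditions read
\begin{gather}
\bar x\mapsto Dc(x,\bar x)\ \text{ is injective for each }x, \tag{A1}\\
\det(c_{i\bar s})\neq0. \tag{A2}
\end{gather}
Thus $(x,\bar x)\mapsto-Dc(x,\bar x)$ is an injective local diffeomorphism, and so identifies $N$ with an open subset of the cotangent bundle of $M$. The cost exponential is its smooth inverse. In other words, a $1$-form $\xi$ with values in this open set determines the map $T_\xi=\cexp\xi$ by
\begin{equation}\label{contact}
\xi_i(x)+c_i(x,T_\xi(x))=0 .
\end{equation}
The forms $C^{1,\alpha}$ close to $\eta$ correspond in this way to the maps $C^{1,\alpha}$ close to $T=T_\eta$, and $\eta$ is smooth because $T$ is. Differentiating (\ref{contact}) gives
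\[
w_{ij}:=-c_{i\bar s}T^{\bar s}_j=\partial_j\eta_i+c_{ij},
\]
so the tensor $w$ is symmetric. By hypothesis it is a smooth Riemannian metric. We denote its inverse by $w^{ij}$.

\subsection{Function spaces}

Let $Z$ be the Banach space of closed $1$-forms of class $C^{1,\alpha}$ on $M$. Let $W$ be the Banach space of (signed) densities of class $C^{0,\alpha}$ with integral zero. The class $[\xi]\in H^1(M;\R)$ of $\xi\in Z$ is given by its integrals over loops. It is therefore a bounded linear function of $\xi$, unchanged by diffeomorphisms isotopic to the identity, and it vanishes exactly when $\xi=du$ with $u\in C^{2,\alpha}$. Every class contains a smooth closed form.

We use the inverse and implicit function theorems for smooth maps of Banach spaces \cite[Chapter I]{L}, and two other standard facts.

\smallskip
\textbf{(S)} \emph{An expression whose value at $x$ is a smooth function of $\tau\in\R^m$ and of the $1$-jet of $\xi$ at $x$ defines a smooth map of $(\tau,\xi)\in\R^m\times Z$ into $C^{0,\alpha}$, on the open set where it is defined.} This follows from Taylor's formula, since $C^{0,\alpha}$ is a Banach algebra.

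\smallskip
\textbf{(P)} \emph{For each $f\in W$, the Poisson equation $\partial_i(\rho\,w^{ij}\partial_ju)=f$ has a solution $u\in C^{2,\alpha}(M)$, unique up to a constant} \cite[Chapter 4]{Au}. This holds for any smooth Riemannian metric $w$ and smooth positive density $\rho$ on a closed connected manifold. It is the only fact about elliptic equations that we use.

\subsection{Linearizing the mass constraint}

For $\xi\in Z$ near $\eta$, set
\[
F(\xi)=T_\xi^*\bar\rho-\rho .
\]
The zeros of $F$ are the forms whose cost exponentials are Lie solutions. The map $T_\xi$ is $C^1$ close to $T$, and hence is a diffeomorphism \cite[Chapter 2]{Hi}. So $\int T_\xi^*\bar\rho=\int\bar\rho=\int\rho$, and by (S), $F$ is a smooth map into $W$.

\begin{lemma}\label{lin}
$DF(\eta)\,\xi=\partial_i(\rho\,w^{ij}\xi_j)$.
\end{lemma}

\begin{proof}
Write $T_{\eta+t\xi}=T\circ\phi_t$, so that $\phi_0$ is the identity, and let $X=\partial_t\phi_t|_{t=0}$. By (\ref{contact}),
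\[
\eta_i+t\xi_i+c_i\big(x,T(\phi_t(x))\big)=0 .
\]
The derivative at $t=0$ reads $\xi_i=w_{ij}X^j$. Since $T^*\bar\rho=\rho$, we have $F(\eta+t\xi)=\phi_t^*\rho-\rho$, whose derivative at $t=0$ is $\partial_i(\rho X^i)$.
\end{proof}

\section{Deformations}

We record the cohomology class along with $F$, defining near $\eta$ the smooth map
\[
\Phi:Z\to H^1(M;\R)\times W,\qquad \Phi(\xi)=\big([\xi],F(\xi)\big).
\]

\begin{lemma}\label{iso}
$D\Phi(\eta)$ is an isomorphism.
\end{lemma}

\begin{proof}
Given $(a,f)$, choose a smooth closed form $\beta$ of class $a$. The elements of $Z$ of class $a$ are the forms $\xi=\beta+du$ with $u\in C^{2,\alpha}$. By Lemma \ref{lin}, the equation $D\Phi(\eta)\,\xi=(a,f)$ becomes
\[
\partial_i(\rho\,w^{ij}\partial_ju)=f-\partial_i(\rho\,w^{ij}\beta_j).
\]
The right side lies in $W$, so by (P) exactly one $du$ solves it. Thus $D\Phi(\eta)$ is a bounded bijection of Banach spaces.
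\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and uniqueness.} By Lemma \ref{iso} and the inverse function theorem, $\Phi$ is a diffeomorphism from an open neighborhood $U$ of $\eta$ onto a neighborhood of $([\eta],0)$. For any small enough ball $B$ about $[\eta]$, put
\[
\xi_a=\Phi^{-1}(a,0),\qquad a\in B.
\]
These are exactly the zeros of $F$ in the open set $\{\xi\in U:[\xi]\in B\}$.

\emph{Smoothness.} Choose smooth vector fields $V_1,\dots,V_m$ spanning every tangent space of $M$. For $\tau\in\R^m$, let $\psi_\tau$ be the time one flow of $\sum\tau_kV_k$, and write $\psi_{\tau*}=(\psi_\tau^{-1})^*$. For $|\tau|\le1$ we have, in the norm of $Z$,
\[
\|\psi_{\tau*}\xi-\eta\|\le C\|\xi-\eta\|+\|\psi_{\tau*}\eta-\eta\| ,
\]
and the last term tends to zero with $\tau$, because $\eta$ is smooth. Hence $\psi_{\tau*}\xi\in U$ for all $(\tau,\xi)$ in a neighborhood of $(0,\eta)$. On this neighborhood define
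\[
\Phi_\tau(\xi)=\big([\xi],\ \psi_\tau^*F(\psi_{\tau*}\xi)\big)\in H^1(M;\R)\times W.
\]
The second component is $S^*\bar\rho-\psi_\tau^*\rho$, where
\[
S(x)=\cexp_{\psi_\tau(x)}\big(\xi(x)\circ D\psi_\tau(x)^{-1}\big).
\]
Here $\xi$ is evaluated only at the unmoved point $x$. So (S) applies, and $\Phi_\tau(\xi)$ is smooth in $(\tau,\xi)$.

Since $\Phi_0=\Phi$, Lemma \ref{iso} and the implicit function theorem give a smooth map $(\tau,a)\mapsto\zeta_{\tau,a}\in Z$ with $\Phi_\tau(\zeta_{\tau,a})=(a,0)$. After shrinking $B$, it is defined for all small $\tau$ and all $a\in B$. The form $\psi_{\tau*}\zeta_{\tau,a}$ lies in $U$, has class $a$, and is a zero of $F$. It is therefore $\xi_a$, that is,
\begin{equation}\label{trick}
\xi_a(\psi_\tau(x))=\zeta_{\tau,a}(x)\circ D\psi_\tau(x)^{-1}.
\end{equation}
Fix $x$. Evaluation at $x$ is a bounded linear map on $Z$, so the right side of (\ref{trick}) is smooth in $(\tau,a)$. The map $\tau\mapsto\psi_\tau(x)$ is a submersion at $0$, so it has a smooth local right inverse $y\mapsto\tau(y)$ with $\tau(x)=0$. Substituting this in (\ref{trick}) shows that $\xi_a(y)$ is smooth in $(a,y)$ for $a\in B$ and $y$ near $x$. As $x$ was arbitrary, $\xi_a(x)$ and $T_a(x)$ are smooth on $B\times M$.

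Thus $a\mapsto\xi_a$ is a smooth family of smooth forms, with the continuous linear left inverse $\xi\mapsto[\xi]$. It is therefore an embedding of $B$, and $\dim B=b_1(M)$.
\end{proof}

The description of the tangent space given in \cite{W} follows at once.

\begin{proposition}
The tangent space at $T$ to the moduli space consists of the closed forms $\xi$ with $\partial_i(\rho\,w^{ij}\xi_j)=0$. For $n\geq3$ these are the harmonic forms of Warren's metric
\[
g=\lambda w,\qquad \lambda^{n-2}=\rho\,\bar\rho(T)/|\det c_{i\bar s}| .
\]
\end{proposition}

\begin{proof}
The tangent space is the kernel of $DF(\eta)$, which Lemma \ref{lin} identifies. Since $\det w=|\det c_{i\bar s}|\,\rho/\bar\rho(T)$, we have $\lambda^{n-2}\det w=\rho^2$. Hence $\sqrt{\det g}\;g^{ij}=\rho\,w^{ij}$.
\end{proof}

\section{A Lie solution which is not space-like}

We close with an example showing that the space-like condition cannot be dropped. Let $M=\bar M=(\R/2\pi\mathbb Z)^2$, with Lebesgue measure on both sides, and let
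\[
c(x,\bar x)=\tfrac12\,d(x_1,\bar x_1)^2-\tfrac12\,d(x_2,\bar x_2)^2 ,
\]
where $d$ is the distance on the circle. This cost is continuous. It is smooth and satisfies (A1) and (A2) wherever neither pair of coordinates is antipodal. The identity is a Lie solution, with $\eta=0$ and $w=\operatorname{diag}(1,-1)$.

Take any smooth function $h$ on the circle with $|h|<\pi$. The closed form $\xi=h(x_1+x_2)\,(dx_1+dx_2)$ has cost exponential
\[
T_\xi(x)=\big(x_1+h(x_1+x_2),\ x_2-h(x_1+x_2)\big).
\]
This map avoids the cut locus, and it is a diffeomorphism, inverted by replacing $h$ with $-h$. Its Jacobian is $(1+h')(1-h')+(h')^2=1$, so it is a Lie solution. Every $C^\infty$ neighborhood of the identity therefore contains an infinite dimensional family of Lie solutions, although $b_1(M)=2$.

\end{document}
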